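# Convergence and optimality of multimode Kerr ringdown fitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three schemes have been proposed for fitting several harmonics of a simulated ringdown to one set of quasinormal modes. We analyze them and give a fourth that comes with a convergence guarantee. Two of the three return biased amplitudes even for exact data. For the third, ordinary least squares, we bound the error for arbitrary mode mixing, uniformly in the number $N$ of overtones. The overtones act as a delay of the start time, and this delay can pull the best-fit mass away from its true value as $N\to\infty$. The fourth scheme removes this defect. From any start time it recovers the mass and spin and, for a known remnant, the amplitude of every mode that outlives the unmodeled signal. With $N$ suitably chosen, its error matches, up to a constant, a lower bound valid for all methods. We also show that stable amplitudes at large $N$ cannot date the onset of ringdown.

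## I. Introduction

The last stage of a black-hole merger is described by the quasinormal modes (QNMs) of the remnant. In numerical relativity their amplitudes are usually found by fitting, and the remnant mass and spin can be fit along with them. Each QNM feeds several spherical harmonics, so it is natural to fit these harmonics together. This paper asks when such multimode fits converge to the right answer, and how accurate any fit can be.

Cook [1], extending the overtone fits of Giesler *et al.* [2], formulated three multimode schemes. They are the Eigenvalue (EV), mixed Eigenvalue (mixEV), and mode-limited Eigenvalue (mlEV) methods, the last being ordinary least squares. He compared them on one simulation and left three questions open. Which scheme is best? How reliable are the high overtones, which stabilize other amplitudes without being stable themselves? What do the fits say about the onset of ringdown?

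Fitting practice has since improved through better frames, mode selection, and stability criteria [3–7], with reliability judged by numerical experiment. Baibhav *et al.* [8] argued that high overtones absorb the early waveform, and a trade-off between overtone number and start time has been observed [9,10]. Analytic work includes forecasts for signals made only of QNMs [11], bias bounds for few-mode extraction [12], and convergence times for the QNM series itself [13,14]. We know of no error bound for ringdown fits that allows nonmodal content and is uniform in the number of overtones.

The closest earlier work is the scalar rational filter of Ma *et al.* [15,16], whose time-domain form is discussed in Ref. [17]. Those authors identified its time shift, related it to maximum-likelihood fitting, and fit QNMs to filtered data. They also noted that the shift can lower the residual in a search over mass and spin, and left that effect for future study.

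Several of our tools are classical. Our matrix filter is a Blaschke–Potapov product [18], and its delay matrix is analogous to that of Smith [19]. Scalar approximation by exponentials is the subject of Müntz–Szász theory [20,21], and our lower bounds use the two-point argument of optimal recovery [22].

We obtain the following results.

1. Of the three existing schemes, only mlEV always reproduces the amplitudes of exact data.
2. Least-squares errors obey bounds in which the overtones appear only as a delay of the start time, for any mixing coefficients.
3. As overtones are added, mlEV can fail to converge to the true mass.
4. A new scheme, the filtered Eigenvalue (fEV) method, converges to the true mass and spin from any start time.
5. A sharp threshold in decay rate separates the fEV amplitudes that converge from those that diverge.
6. Smooth changes to any finite stretch of the waveform become invisible as overtones are added.
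7. The fEV errors are optimal up to a constant.

Section II develops the methods, Sec. III derives these results, and Sec. IV discusses their scope. The work is analytic. The few numbers quoted come from hand arithmetic on the tables of Ref. [1].

## II. Methods

### A. Conventions and definitions

We set the simulation mass scale to $M=1$. The $L$ spherical-harmonic modes being fit form a vector $\psi(t)\in\mathbb C^L$. A QNM contributes

$$\psi_k(t)=a_ke^{-\lambda_kt},\qquad \lambda_k=i\omega_k,\qquad \gamma_k=\operatorname{Re}\lambda_k>0. \tag{1}$$

Here $a_k\in\mathbb C^L$ holds the components of the normalized spheroidal harmonic along the retained spherical harmonics, including any rotation between frames. We refer to $\lambda_k$ as a frequency. Our only requirement on the $a_k$ is that the $\psi_k$ be linearly independent. The inner product is

$$\langle f|g\rangle=\int_{t_i}^\infty f^\dagger g\,dt. \tag{2}$$

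We divide the fitted modes into two groups. The *core* $\mathcal K$ is a fixed finite set with distinct frequencies, and its least damped member has index $0$. It contains every mode whose amplitude we want, including low overtones.

The remaining modes, called simply the *overtones*, share no frequency with the core. They are arranged in blocks $n=1,\dots,N$ of at most $J$ modes each. We assume that, for some $\kappa>0$,

$$|\lambda_k|\ge\kappa n\quad\text{for every mode in block }n. \tag{3}$$

Overtones are *tied* if each has its spheroidal vector $a_k$, as in Ref. [1]. They are *free* if each frequency is listed $L$ times, once with each unit vector of $\mathbb C^L$. For $L=1$ the two choices give the same fit. The core is always tied.

For $t\ge t_0$ we write the waveform as

$$\psi=\sum_{k\in\mathcal K}C_k\psi_k+r+\xi,\qquad \|\xi\|\le\epsilon, \tag{4}$$

and we allow any start time $t_i\ge t_0$. We say that the remainder $r$ has *rate* $\sigma>0$ and *size* $R$ if

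$$\sum_{j=0}^{p}\int_{t_0}^\infty\bigl|\partial_t^j(e^{\sigma t}r)\bigr|^2dt\le R^2,\qquad p=\Bigl\lceil\frac{2J\sigma}{L\kappa}\Bigr\rceil. \tag{5}$$

The remainder need not be small, linear, or a sum of modes. It may contain the merger itself. The term $\xi$ collects numerical error, tails, and any signal lost by setting the data to zero after the simulation ends.

The symbols $\lesssim$ and $\gtrsim$ hide positive constants that are independent of $N$, $R$, and $\epsilon$. They are also independent of $t_i$ except where we fix it.

### B. Waveform fitting as a matrix filter

For a frequency $\lambda$ with real part $\gamma>0$, let

$$b_\lambda(z)=\frac{1-z/\lambda}{1+z/\lambda^*}. \tag{6}$$

It vanishes at $z=\lambda$, and $|b_\lambda|<1$ for $\operatorname{Re}z>0$. A hat will denote the filter that multiplies $e^{-zt}$ by a given function of $z$. In particular,

$$\hat b_\lambda f=\frac{\lambda^*}{\lambda}(2\gamma g-f),\qquad g(t)=\int_0^\infty e^{-\lambda^*s}f(t+s)\,ds. \tag{7}$$

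This uses only later values of $f$. Since $\dot g=\lambda^*g-f$, we have $|\hat b_\lambda f|^2=|f|^2+2\gamma\,\partial_t|g|^2$. For square-integrable $f$, $g$ vanishes at infinity, so

$$\|\hat b_\lambda f\|^2=\|f\|^2-2\gamma|g(t_i)|^2. \tag{8}$$

Now take any ordered list of modes $\psi_1,\dots,\psi_m$. With $b_k=b_{\lambda_k}$, define unit vectors $u_k$ and matrices $E_k$ recursively by

$$u_k\propto E_{k-1}(\lambda_k)\cdots E_1(\lambda_k)\,a_k,\qquad E_k(z)=1+[b_k(z)-1]u_ku_k^\dagger. \tag{9}$$

For $\operatorname{Re}z>0$, $E_k$ is a contraction with smallest singular value $|b_k(z)|$. The product $F=E_m\cdots E_1$ gives the least-squares residual exactly:

$$\|\hat Ff\|=\min_{c_1,\dots,c_m}\Bigl\|f-\sum_kc_k\psi_k\Bigr\|. \tag{10}$$

We prove this by induction on $m$. If Eq. (10) holds for $m-1$ modes, linear independence shows that their filter does not annihilate $\psi_m$, so $u_m$ is well defined. Because $b_m(\lambda_m)=0$, $\hat F$ annihilates all $m$ modes. By Eq. (8), each factor lowers the squared norm by the squared modulus of one linear functional of $f$. Hence $1-\hat F^\dagger\hat F$ is Hermitian, has rank at most $m$, and is the identity on the $m$-dimensional span of the modes. It is therefore the orthogonal projector onto that span, which is Eq. (10).

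We will also need to isolate one term in a sum of exponentials with distinct frequencies $\mu_j$. Applying the contraction $\prod_{j\ne k}\hat b_{\mu_j}$ removes all the other terms, so for any vectors $v_j$,

$$\Bigl\|\sum_jv_je^{-\mu_jt}\Bigr\|\ge\frac{|v_k|\,e^{-t_i\operatorname{Re}\mu_k}}{\sqrt{2\operatorname{Re}\mu_k}}\prod_{j\ne k}|b_{\mu_j}(\mu_k)|. \tag{11}$$

### C. The delay produced by overtones

Let $F_N$ be the filter built from the $N$ overtone blocks alone. To block $n$ we assign the delay matrix

$$Q_n=\sum_{k\in\text{block }n}d_ku_ku_k^\dagger,\qquad d_k=\frac{2\gamma_k}{|\lambda_k|^2}\le\frac2{\kappa n}. \tag{12}$$

If $q_n^-$ and $q_n^+$ are its smallest and largest eigenvalues, we define the total delays

$$\tau_N^\pm=\sum_{n=1}^Nq_n^\pm. \tag{13}$$

They depend on the QNM data and not on the waveform.

These delays control $F_N$ in the right half-plane. Let $z=x+iy$ with $x>0$, and consider a block for which $\zeta=|z|/(\kappa n)\le1/2$. Equation (6) gives

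$$1-|b_k|^2=\frac{2xd_k}{|1+z/\lambda_k^*|^2},\qquad |1-b_k|=\frac{|z|d_k}{|1+z/\lambda_k^*|}\le4\zeta, \tag{14}$$

and $|1+z/\lambda_k^*|^{-2}$ lies within $6\zeta$ of $1$.

Send a unit vector $v$ through the block. The vector $v_k$ entering factor $k$ satisfies $|v_k|\le1$ and $|v_k-v|\le4J\zeta$. That factor removes $(1-|b_k|^2)|u_k^\dagger v_k|^2$ from the squared norm. This differs from $2xd_k|u_k^\dagger v|^2$ by at most $2xd_k(6+8J)\zeta$. The loss across the block is therefore

$$w_n=2x\,v^\dagger Q_nv+\Delta_n,\qquad|\Delta_n|\le\frac{56J^2x|z|}{\kappa^2n^2}. \tag{15}$$

Equation (15) holds for $n\ge n_0=\lceil2|z|/\kappa\rceil$. Since $\sum_{n\ge n_0}n^{-2}\le2/n_0$, the errors $|\Delta_n|$ sum to at most $56J^2x/\kappa$, whatever the value of $y$.

The earlier blocks are contractions. Because $q_n^-\le\operatorname{tr}Q_n/L$, they contribute at most $2J(1+\ln n_0)/(L\kappa)$ to $\tau_N^-$. Using $1-w_n\le e^{-w_n}$ for the later blocks, we find

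$$\|F_N(z)\|\le e^{30J^2x/\kappa}\Bigl(1+\frac{2|z|}\kappa\Bigr)^{2Jx/(L\kappa)}e^{-x\tau_N^-}. \tag{16}$$

For a lower bound, let $z$ range over a compact part of the right half-plane that stays a fixed distance from the overtone frequencies. Beyond some fixed block, $w_n\le1/2$ and $w_n=O(1/n)$, so

$$\ln(1-w_n)\ge-w_n-w_n^2\ge-2xq_n^+-O(n^{-2}).$$

Each of the finitely many earlier factors has $|b_k|\ge|\lambda_k-z|/(|\lambda_k-z|+2x)$. Thus, for every vector $v$,

$$|F_N(z)v|\gtrsim e^{-x\tau_N^+}|v|. \tag{17}$$

Equation (16) also controls the remainder. Extend $e^{\sigma t}r$ to a function $\varrho$ on the whole line with Sobolev $H^p$ norm $\lesssim R$. The extension does not affect $\hat F_Nr$ for $t\ge t_0$, because the filter only looks forward. By Eq. (7), $e^{\sigma t}\hat F_Nr$ is obtained by multiplying each Fourier component $e^{-iyt}$ of $\varrho$ by $F_N(\sigma+iy)$. This multiplier is $\lesssim(1+|y|)^pe^{-\sigma\tau_N^-}$, and Plancherel's theorem gives

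$$\|\hat F_Nr\|\lesssim R\,e^{-\sigma(t_i+\tau_N^-)}. \tag{18}$$

Statements about the limit $N\to\infty$ will assume that, for some $\Lambda\ge1$,

$$\tau_N^-\to\infty,\qquad\tau_N^+\le\Lambda\tau_N^-\ \text{ for large }N. \tag{19}$$

Free overtones are especially simple. At $z=\lambda_k$, $E_k$ projects out $u_k$, so the $L$ consecutive vectors belonging to one frequency are orthonormal. Their factors multiply to $b_k$ times the identity. Then $F_N$ is a scalar, and $\tau_N^+=\tau_N^-\equiv\tau_N$ is the sum of $d_k$ over distinct frequencies.

In this case $\Lambda=1$, and Eq. (19) is the Müntz–Szász divergence condition. A single family with $\lambda_n=\kappa_\infty n+O(1)$ satisfies it, with

$$\tau_N=\frac2{\kappa_\infty}\ln N+O(1). \tag{20}$$

Such linear growth is what WKB analysis finds for highly damped Kerr modes [23]. We treat Eqs. (3) and (19) as hypotheses.

### D. Implementation of a filtered method

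The fEV method applies the scalar filter to every simulation mode and then fits the core to $\phi=\hat F_N\psi$. Let $\tilde A_k=\langle\psi_k|\phi\rangle$, and let $\mathbb B_{\mathcal K}$ be the Gram matrix of the core. We define

$$\rho_{\rm f}^2=\frac{\tilde A^\dagger\mathbb B_{\mathcal K}^{-1}\tilde A}{\langle\phi|\phi\rangle},\qquad C_k^{\rm fit}=\frac{(\mathbb B_{\mathcal K}^{-1}\tilde A)_k}{F_N(\lambda_k)}. \tag{21}$$

The remnant parameters are chosen to maximize $\rho_{\rm f}$, with the filter recomputed at each trial point. Each factor requires one backward integration of $\dot g=\lambda^*g-f$. The only matrix inverted is $\mathbb B_{\mathcal K}$, which does not depend on $N$.

By Eq. (10), these amplitudes are exactly those of a least-squares fit with free overtones. The overlap is different, because the residual is compared with the *filtered* norm $\|\phi\|$. Section III C shows why this matters.

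## III. Exploration of the fitting methods

### A. Comparison of the existing methods

Let $A_k=\langle\psi_k|\psi\rangle$ for all fitted modes, with $A\ne0$. Let $\mathbb B_{\rm ml}$ be the Gram matrix of these modes, and $\mathbb B$ their Gram matrix before projection onto the $L$ retained harmonics. The methods of Ref. [1] are

$$\begin{aligned}
\text{EV:}&\quad C=\mathbb B^{-1}A,&\rho^2&=A^\dagger\mathbb B^{-1}A/\|\psi\|^2,\\
\text{mixEV:}&\quad C=\mathbb B^{-1}A,&\rho^2&=|C^\dagger A|^2/(\|\psi\|^2\,C^\dagger\mathbb B_{\rm ml}C),\\
\text{mlEV:}&\quad C=\mathbb B_{\rm ml}^{-1}A,&\rho^2&=A^\dagger\mathbb B_{\rm ml}^{-1}A/\|\psi\|^2.
\end{aligned}\tag{22}$$

The difference $\mathbb D=\mathbb B-\mathbb B_{\rm ml}$ is the Gram matrix of the discarded angular parts, so it is positive semidefinite. We may therefore choose a basis in which $\mathbb B_{\rm ml}=1$ and $\mathbb B=\operatorname{diag}(1/f_j)$, with $0<f_j\le1$. Let a bar denote the average with weights $|A_j|^2$. Then

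$$\rho_{\rm EV}^2=\bar f\,\rho_{\rm ml}^2,\qquad\rho_{\rm mix}^2=\frac{\bar f^{\,2}}{\overline{f^2}}\,\rho_{\rm ml}^2,\qquad \bar f^{\,2}\le\overline{f^2}\le\bar f. \tag{23}$$

For exact data with amplitudes $C$, we have $A=\mathbb B_{\rm ml}C$. The first two methods then return $C-\mathbb B^{-1}\mathbb DC$.

**Result 1.** *For every waveform, $\rho_{\rm EV}\le\rho_{\rm mix}\le\rho_{\rm ml}$. On exact data, mlEV returns the true amplitudes. EV and mixEV do so if and only if the true QNM sum has no component outside the retained harmonics.*

In effect, EV treats the omitted harmonics as if they had been measured to vanish. The ordering is visible in all three cases of Table XVI of Ref. [1].

The bias also reaches the remnant parameters. For one fitted mode, $\rho_{\rm EV}=|a_0|\rho_{\rm ml}$. On exact data $\rho_{\rm ml}$ is stationary at the true parameters, so $\rho_{\rm EV}$ is stationary there only if $d|a_0|/d\chi_f=0$, where $\chi_f$ is the dimensionless spin.

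### B. Multimode fitting with many overtones

Consider a least-squares fit of Eq. (4) at the true remnant parameters, with tied or free overtones. Write $\Delta C_k=C_k^{\rm fit}-C_k$. We first minimize over the overtone amplitudes using Eq. (10). The $\Delta C_k$ then minimize

$$\Bigl\|\hat F_N(r+\xi)-\sum_{k\in\mathcal K}\Delta C_k\,F_N(\lambda_k)a_ke^{-\lambda_kt}\Bigr\|.$$

At the minimum, the sum is an orthogonal projection of $\hat F_N(r+\xi)$. Its norm and the residual norm $D$ are thus both at most $\|\hat F_Nr\|+\epsilon$. Equation (11) now gives

$$|\Delta C_k|\le\frac{\sqrt{2\gamma_k}\,e^{\gamma_kt_i}\,(\|\hat F_Nr\|+\epsilon)}{|F_N(\lambda_k)a_k|\prod_{j\in\mathcal K\setminus\{k\}}|b_j(\lambda_k)|}. \tag{24}$$

Inserting Eqs. (17) and (18) yields our central estimate.

**Result 2.** *Assume Eqs. (3)–(5). For any mixing vectors, all $N$, and all $t_i\ge t_0$,*

$$D\lesssim R\,e^{-\sigma(t_i+\tau_N^-)}+\epsilon, \tag{25}$$

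$$|\Delta C_k|\lesssim e^{\gamma_k(t_i+\tau_N^+)}\bigl[R\,e^{-\sigma(t_i+\tau_N^-)}+\epsilon\bigr]. \tag{26}$$

For fEV, these are the bounds obeyed by a core-only fit started at $t_i+\tau_N$. If $\epsilon=0$ and Eq. (20) holds, each amplitude with $\gamma_k<\sigma$ converges with error $O(N^{-2(\sigma-\gamma_k)/\kappa_\infty})$, however early the fit starts. The overtones have this effect whether or not they are present in the signal.

For $L=1$, the coefficient of $\epsilon$ in Eq. (24) is the reciprocal of the distance from $\psi_k$ to the span of the other modes. It is therefore the exact sensitivity of $C_k$ to errors in the data.

We can evaluate this sensitivity for the simulation SXS:BBH:0305, since the ratio of Tables IV and II of Ref. [1] gives $\omega_{22n}^2$. For $n=1,\dots,7$, the factors $|b_n(\lambda_0)|$ are about $0.50$, $0.67$, $0.76$, $0.81$, $0.84$, $0.86$, and $0.88$. Their product is $0.13$, and $\gamma_0\approx0.085$. So $C_{220}$ from a seven-overtone fit at the peak is as sensitive to error as it would be in a one-mode fit started about $24M$ later.

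The same formula makes $C_{221}$ about $33$ times as sensitive as $C_{220}$. This agrees with the ratio $0.0027/0.000083$ of the uncertainties in Table II of Ref. [1].

### C. Nonlinear fitting of the remnant parameters

In this subsection $t_i$ is fixed, and constants may depend on the true amplitudes.

The delay depends on the trial remnant, and mlEV rewards a long delay. To see this, hold the spin at its true value and multiply the true mass by a factor $s$. Let $s$ range over a compact interval of positive numbers containing $1$, with $\kappa$ chosen for the whole interval. Every frequency is divided by $s$. The $a_k$ and $u_k$ do not change, so the delays become $s\tau_N^\pm$.

Suppose that $\xi=0$ and that one mode has been left out of the model:

$$r=ve^{-\mu t}+r',\qquad v\ne0,\qquad\gamma_*=\operatorname{Re}\mu>\gamma_0. \tag{27}$$

Here $\mu$ is not a fitted frequency at $s=1$, and $r'$ has a rate $\sigma'>\Lambda\gamma_*$.

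The mlEV method minimizes $D(s)$, since $1-\rho_{\rm ml}^2=D^2/\|\psi\|^2$. Equations (16) and (18) give

$$D(s)\le\|\hat F_N\psi\|\lesssim e^{-\gamma_0s\tau_N^-}.$$

For a lower bound near $s=1$, append the core factors to $F_N$, so that Eq. (10) gives $D$. Their singular values at $z=\mu$ are bounded below. Isolating the term in $e^{-\mu t}$ by Eq. (11) and using Eq. (17), we find that the exponentials alone leave a residual $\gtrsim e^{-\gamma_*s\tau_N^+}$. By Eqs. (18) and (19), $r'$ is negligible in comparison. Hence, for large $N$ and $s$ near $1$,

$$D(s)\gtrsim e^{-\Lambda\gamma_*s\tau_N^-}.$$

If $\gamma_0s_1>\Lambda\gamma_*$, the upper bound at $s_1$ eventually falls below this lower bound throughout an interval around $1$.

**Result 3.** *Assume Eqs. (3), (19), and (27). If the mass search includes a factor $s_1>\Lambda\gamma_*/\gamma_0$, there is a fixed interval around the true mass that, for all large $N$, contains no global minimum of the mlEV mismatch.*

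For the single-harmonic fit of Refs. [1,2], $\Lambda=1$, and the omitted $(3,2,0)$ mode has $\gamma_*/\gamma_0\approx1.04$. The value of $N$ at which the failure appears may be very large when the omitted mode is weak.

We now show that fEV does not fail in this way. Let $P=(M_f,\chi_f)$ range over a compact region on which Eq. (3) holds uniformly. On this region we take the core frequencies to be distinct, and the core frequencies and vectors to be Lipschitz in $P$. Let $P_0$ be the true value, write $\mu_k=\lambda_k(P_0)$ and $\gamma_0=\operatorname{Re}\mu_0$, and assume $C_0\ne0$.

We require that the fundamental mode identify the remnant. Specifically, for some $c>0$ and all $P$ in the region,

$$|\lambda_0(P)-\mu_0|\ge c|P-P_0|,\qquad|\lambda_k(P)-\mu_0|\ge c\quad(k\ne0), \tag{28}$$

where $k$ runs over both core and overtones. We allow $N$ to depend on $P$. If $\tau_{\min}$ and $\tau_{\max}$ bound the delays used in the search, define

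$$\eta=R\,e^{-(\sigma-\gamma_0)\tau_{\min}}+\epsilon\,e^{\gamma_0\tau_{\max}},\qquad\sigma>\gamma_0. \tag{29}$$

At a trial point $P$, put $\beta=e^{-\gamma_0\tau_N(P)}$. The filtered waveform is

$$\phi=\sum_{k\in\mathcal K}C_kF_N(\mu_k)\,a_k(P_0)e^{-\mu_kt}+\hat F_N(r+\xi).$$

The norm of the sum is $\lesssim\beta$ by Eq. (16), and $\gtrsim\beta$ by Eqs. (11) and (17). The last term has norm $\lesssim\beta\eta$ by Eq. (18). For small $\eta$, $\|\phi\|$ is therefore bounded above and below by multiples of $\beta$.

Let $K_P$ be the matrix filter of the trial core. By Eq. (10),

$$S(P)\equiv\sqrt{1-\rho_{\rm f}^2}=\|\hat K_P\phi\|/\|\phi\|.$$

At $P_0$ this filter annihilates the sum, so $S(P_0)\lesssim\eta$. At any $P$, the smallest singular value of $K_P(\mu_0)$ is at least $\prod_{k\in\mathcal K}|b_k(\mu_0)|$, which is $\gtrsim|P-P_0|$ by Eq. (28). Isolating the term in $e^{-\mu_0t}$ with Eq. (11), we obtain

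$$S(P)\ge c_1|P-P_0|-c_2\eta$$

with positive constants $c_1$ and $c_2$. The factor $\beta$, which caused the failure of mlEV, has canceled.

It follows that $S(P)\le S(P_0)$ forces $|P-P_0|\lesssim\eta$. When $\eta$ is not small, the same bound holds because the region is bounded.

**Result 4.** *Under these assumptions, every global maximum of $\rho_{\rm f}$ satisfies*

$$|P^{\rm fit}-P_0|\lesssim\eta. \tag{30}$$

*In particular, if $\epsilon=0$ and $\tau_{\min}\to\infty$, fEV converges to the true mass and spin from any start time.*

This includes the waveforms of Result 3, for which any $\sigma$ between $\gamma_0$ and $\gamma_*$ may be used.

### D. Reliability of overtones and the onset of ringdown

We return to the true remnant parameters and take free overtones. For $|z|\le|\lambda_k|/2$,

$$\ln b_k(z)=-d_kz+O(|z/\lambda_k|^2).$$

The corrections are summable by Eq. (3). Hence $G_N(z)=e^{\tau_Nz}F_N(z)$ converges in the right half-plane to a function $G$ that vanishes only at the overtone frequencies.

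Take $\xi=0$ and the remainder (27). Let $W_k$ be the amplitude that a core-only fit starting at $t=0$ assigns to mode $k$ when the data are $ve^{-\mu t}$. Moving the start to $t_i$ multiplies this amplitude by $e^{-(\mu-\lambda_k)t_i}$. Adding the overtones multiplies it by $F_N(\mu)/F_N(\lambda_k)$, by Eq. (21). The contribution of $r'$ is of lower order, by Eq. (26).

**Result 5.** *For fEV, with $\xi=0$, the remainder (27), and $\tau_N\to\infty$,*

$$\Delta C_k=e^{-(\mu-\lambda_k)(t_i+\tau_N)}\Bigl[W_k\frac{G(\mu)}{G(\lambda_k)}+o(1)\Bigr]. \tag{31}$$

*The amplitude converges to its true value if $\gamma_k<\gamma_*$. It diverges if $\gamma_k>\gamma_*$ and $W_k\ne0$.*

The exponent in Eq. (26) is therefore sharp for free overtones. For $L=1$, filtering out the other core modes gives

$$W_k=\frac v{a_k}\,\frac{2\gamma_k}{\lambda_k^*+\mu}\prod_{j\in\mathcal K\setminus\{k\}}\frac{b_j(\mu)}{b_j(\lambda_k)}, \tag{32}$$

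which never vanishes. Adding overtones thus improves an amplitude only if every more slowly decaying mode in the signal has been modeled. An omitted mirror, mixed, or quadratic mode eventually spoils every amplitude that decays faster than it does.

The errors also have a characteristic shape. Take the model spectrum $\lambda_n=\kappa_\infty(n+\alpha)+i\Omega$ for $0\le n\le N$, with $\alpha>0$ and $a_n=1$, and put all of it in the core. Equation (32) gives

$$\frac{W_{n+1}}{W_n}=-\frac{(N-n)(N+n+1+2\alpha)}{(n+1)(n+2\alpha)}\,\frac{\mu-\lambda_n}{\mu-\lambda_{n+1}}. \tag{33}$$

For large $N$, the spurious high-overtone amplitudes alternate in sign and peak near $n=N/\sqrt2$, whatever the omitted frequency. Large amplitudes with alternating phases, like those in Refs. [1,10], can therefore be produced by the fit alone.

Finally, suppose two waveforms differ by a smooth function that vanishes after some time $t_*$. Their difference has every rate $\sigma$. The fitted amplitudes are linear in the data and $D$ is a seminorm, so we may apply Result 2 to the difference. Given $\nu>0$, we choose $\sigma=\nu+\Lambda\max_{k\in\mathcal K}\gamma_k$.

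**Result 6.** *Assume Eqs. (3) and (19), with tied or free overtones. For every $\nu>0$, the core amplitudes and residual norms of the two waveforms differ by $O(e^{-\nu\tau_N^-})$, uniformly in $t_i\ge t_0$. Under Eq. (20), this is smaller than any power of $1/N$.*

Consider a smooth waveform that is a finite QNM sum after $t_*$ and arbitrary before it. With enough overtones, it gives an arbitrarily small mismatch and arbitrarily constant core amplitudes for start times long before $t_*$. By Result 4, fEV also gives the correct remnant. If $N$ may be increased at will, passing these tests places no bound on the onset of ringdown.

### E. Optimal accuracy

Errors in the data limit the useful delay. Set $t_0=t_i=0$, take $0<\epsilon<R$, and define

$$T=\sigma^{-1}\ln(R/\epsilon).$$

For each trial remnant, choose the smallest $N$ with $\tau_N\ge T$. One block adds at most $2J/\kappa$ to the delay, so $\tau_N-T$ is bounded. For $\gamma_k<\sigma$, Results 2 and 4 then give

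$$|\Delta C_k|\lesssim\epsilon^{1-\gamma_k/\sigma}R^{\gamma_k/\sigma},\qquad|P^{\rm fit}-P_0|\lesssim\epsilon^{1-\gamma_0/\sigma}R^{\gamma_0/\sigma}. \tag{34}$$

To show that no method does better, let $H(t)$ be a smooth step that is $0$ for $t\le T$ and $1$ for $t\ge T+1$. Choose

$$C_k=h,\qquad r=-h(1-H)\psi_k,\qquad\xi=-hH\psi_k,$$

with all other amplitudes zero. The waveform (4) then vanishes identically. The size of $r$ is $\lesssim|h|e^{(\sigma-\gamma_k)T}$, and $\|\xi\|\lesssim|h|e^{-\gamma_kT}$. Both constraints are met when $|h|$ is a small fixed multiple of $\epsilon e^{\gamma_kT}$. The same data arise from $h$ and $-h$, so any method errs by at least $|h|$ for one of them.

For the remnant parameters, let $P_0$ be an interior point, and take $P'$ at a small distance $h$ from it. Compare the single-mode signals

$$C_0a_0(P_0)e^{-\mu_0t}\quad\text{and}\quad C_0e^{-\mu_0T}a_0(P')e^{-\lambda_0(P')(t-T)}.$$

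By Lipschitz continuity, their difference and its first $p$ derivatives are

$$\lesssim h(1+|t-T|)\,e^{-\gamma_0t+O(h)|t-T|}.$$

Split the difference with $H$ as before. The early part is a remainder of size $\lesssim he^{(\sigma-\gamma_0)T}$, and the late part has norm $\lesssim he^{-\gamma_0T}$. If $h$ is a small fixed multiple of $\epsilon e^{\gamma_0T}$, one waveform is therefore compatible with both remnants. Any method errs by at least $h/2$ for one of them. The two amplitudes remain comparable, because $hT\to0$ as $\epsilon\to0$.

Since $\epsilon e^{\gamma T}=\epsilon^{1-\gamma/\sigma}R^{\gamma/\sigma}$, both lower bounds match Eq. (34).

**Result 7.** *Assume $\tau_N\to\infty$, and fix $R$. As $\epsilon\to0$, no method, linear or nonlinear, improves on the fEV errors (34) by more than a constant factor in the worst case over the waveforms (4) and (5). The amplitude statement is for a known remnant and $\gamma_k<\sigma$. The remnant statement is under the assumptions of Result 4.*

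## IV. Discussion

We can now compare the four schemes.

1. EV biases the amplitudes whenever the signal's QNMs extend beyond the retained harmonics, and it can bias the remnant parameters.
2. mixEV has a larger overlap but the same biased amplitudes.
3. mlEV is exact on exact data and obeys Eqs. (25) and (26). Its mismatch favors remnants with long delays, so its mass estimate need not converge as overtones are added.
4. fEV keeps the spheroidal information for the core modes and converges for arbitrary mixing. It attains the optimal errors (34).

The same analysis addresses the other two questions of Ref. [1]. High overtones stabilize the lower ones by shifting the effective start of the fit to $t_i+\tau_N$. An amplitude benefits only if its mode outlives everything omitted from the model. Stability obtained in this way reflects the late waveform, so it cannot establish linearity at the peak. By Eq. (26), a core-only fit started at $T$ reaches the same amplitude rate as Eq. (34), so overtones can improve on a later start only in the constant.

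These results have several limits. We use an infinite fitting window. Truncated data are covered through $\epsilon$, but a fit whose Gram matrix is also truncated is a different problem. Tails make $\epsilon$ nonzero in any real waveform, so $N$ should stop growing once $\tau_N\approx T$. The constant in Eq. (16) is crude, and Eq. (24) should be used at modest $N$. For tied overtones with $L>1$, Result 2 holds as stated, but we have not proved that the Kerr mixing coefficients satisfy Eq. (19). The fEV method needs no such condition on the mixing.

We have not tested fEV on simulations, and the size of its advantage at $N\approx7$ remains to be measured. Colored detector noise changes the inner product and would require a separate analysis.
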